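\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\der}{\mathrm{d}}
\newcommand{\sd}{\der^s}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\outerbdy}{{\mathscr E}}
\newcommand{\innerbdy}{{\mathscr R}}
\DeclareMathOperator{\sisus}{int}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Hess}{Hess}

\title[A short proof of broken ray tensor tomography]{A short proof of broken ray tensor tomography\\in non-positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

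\begin{document}

\begin{abstract}
Ilmavirta and Paternain determined the kernel of the broken ray transform, on tensor fields of every order, for non-positively curved manifolds with a strictly convex reflecting obstacle.
We give a short and self-contained proof of their theorem.
The potential is obtained by a least squares fit in each tangent space, and the error is shown to vanish by applying the divergence theorem to one vector field on the manifold.
The proof needs no spherical harmonics, no Jacobi fields along broken rays and no mollification.
It also shows that the hypothesis on almost tangential reflections can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

The broken ray transform integrates a tensor field on a Riemannian manifold~$M$ along geodesics that begin and end on one part~$\outerbdy$ of the boundary and bounce off the remaining part~$\innerbdy$.
Ilmavirta and Paternain~\cite{IP} found its kernel when~$M$ is non-positively curved and~$\innerbdy$ is the surface of a strictly convex obstacle.
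The kernel consists of the symmetrized derivatives of those tensor fields which vanish on~$\outerbdy$ and are reflection invariant on~$\innerbdy$.
The purpose of this note is to give a simpler proof of this theorem.

Without an obstacle the result goes back to Pestov and Sharafutdinov~\cite{PS}; see also~\cite{Sh}.
Reflecting obstacles were treated by Eskin~\cite{E} for functions and one-forms in the plane, and by Ilmavirta and Salo~\cite{IS} for functions on surfaces.
Jathar, Kar and Railo~\cite{JKR} later considered twisted geodesics on surfaces, and~\cite{JR} surveys the subject.
A different route would be to discard the reflected rays at first and to iterate a local injectivity theorem, such as that of Uhlmann and Vasy~\cite{UV} for functions in dimension three and higher, or the one announced in~\cite{TT} for tensor fields in all dimensions.
The difficulty would then lie in the local theorem, and we use no result of this kind.

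The only proofs of the theorem that we know of are the two in~\cite{IP}.
Both expand the integral function~$u$ of the tensor field in spherical harmonics and use an integrated Pestov identity.
To apply that identity they need Jacobi field estimates along broken rays, formulas for the action of the reflection on several boundary operators, and a mollification argument.
The first proof continues with an estimate for the Beurling transform and a theorem on conformal Killing tensors.
The second and shorter one uses the commutator of the geodesic vector field with the vertical Laplacian.

We replace these tools by three observations.
\begin{enumerate}
\item
A broken ray reflects at most once, since otherwise there would be a periodic one.
Hence~$u$ can always be computed along an unbroken geodesic, and we never differentiate the broken flow.
\item
The pointwise identity of Pestov and Sharafutdinov has one term of indefinite sign.
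Classically this term is handled by solving an elliptic boundary value problem to make the tensor field solenoidal.
If we instead subtract from~$u$ its best polynomial approximation on each fiber, the term integrates to zero on each fiber.
\item
What remains is a formula for the divergence of a vector field on~$M$.
This field is continuous up to the boundary, so no smoothing is needed, and its flux is found by a parity argument.
\end{enumerate}

Several ideas are borrowed.
Removing the low degree part of~$u$ is the idea of the second proof in~\cite[Section~6]{IP}, and our function~$w$ is the truncated function used there.
The boundary term we obtain is that of~\cite[Lemma~9]{IP}, with a shorter derivation.
The use of time reversal to avoid tangential reflections, and the cancellation near~$\outerbdy$ in lemma~\ref{lma:reg}, come from the regularity arguments of~\cite{IS,IP}.
The pointwise identity~\eqref{eq:pestov} is that of~\cite{PS,Sh}, and the first observation uses the standard construction of a bouncing ball orbit as a shortest chord.
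All of these steps are proved below.

\subsection{Notation}

Throughout, $(M,g)$ is a smooth Riemannian manifold of dimension $n\geq2$ with smooth boundary, and~$SM$ is its unit sphere bundle.
We write~$\nu$ for the outer unit normal and $\Pi(\xi,\eta)=\ip{\nabla_\xi\nu}{\eta}$ for the second fundamental form of~$\partial M$.
For $x\in\partial M$ the reflection of~$T_xM$ is $\rho v=v-2\ip{v}{\nu}\nu$.

The boundary is divided into two disjoint relatively open sets~$\outerbdy$ and~$\innerbdy$.
A broken ray follows a unit speed geodesic, has its velocity changed by~$\rho$ whenever it meets~$\innerbdy$, and stops when it arrives at~$\outerbdy$.
A tangential contact with~$\innerbdy$ counts as a reflection.

A symmetric covariant tensor field~$f$ of order~$m$ is identified with the function $f(x,v)=f_x(v,\dots,v)$, a homogeneous polynomial of degree~$m$ in~$v$.
Its integral over a broken ray~$\gamma$ is $\int f(\gamma,\dot\gamma)\,\der t$.
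The symmetrized covariant derivative is~$\sd$, and a tensor field of order~$-1$ is zero by convention.

\begin{definition}
\label{def:adm}
We call $(M,g,\outerbdy)$ \emph{admissible} if
\begin{enumerate}
\item
$M$ is compact,
\item
$\Pi$ is positive definite on~$\outerbdy$ and negative definite on~$\innerbdy$,
\item
all sectional curvatures are non-positive, and
\item
for some $L>0$, every broken ray reaches~$\outerbdy$ in time at most~$L$.
\end{enumerate}
\end{definition}

The definition in~\cite{IP} also asks for an $a>0$ such that no broken ray has two reflections with $\abs{\ip{\nu}{\dot\gamma}}<a$.
We do not assume this; it follows from the other conditions by lemma~\ref{lma:chord}.

\subsection{The main result}

We prove the following form of~\cite[Theorem~2]{IP}.

\begin{theorem}
\label{thm:main}
Let $(M,g,\outerbdy)$ be admissible and let~$f$ be a symmetric covariant tensor field of order $m\geq0$ and class~$C^2$.
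The following are equivalent:
\begin{enumerate}
\item[(a)]
The integral of~$f$ vanishes over every broken ray with endpoints on~$\outerbdy$.
\item[(b)]
$f=\sd h$ for a symmetric covariant tensor field~$h$ of order $m-1$ and class~$C^1$ with $h=0$ on~$\outerbdy$ and $h\circ\rho=h$ on~$\innerbdy$.
\end{enumerate}
The field~$h$ is then of class~$C^2$ on~$M$.
For $m=0$, condition~\textup{(b)} says that $f=0$.
\end{theorem}

\subsection{Structure of the article}

Section~\ref{sec:proof} recalls some calculus on the tangent bundle and deduces the theorem from three lemmas.
The first of them, on regularity, is proved in section~\ref{sec:reg}.
The other two compute a divergence and a flux, and are proved in section~\ref{sec:pestov}.

\section{Preliminaries and proof of the theorem}
\label{sec:proof}

\subsection{Derivatives on the tangent bundle}

Let $w(x,v)$ be a function on $TM\setminus0$.
Its horizontal gradient $A(x,v)\in T_xM$ and vertical gradient $B(x,v)\in T_xM$ are defined by the chain rule
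\begin{equation}
\label{eq:chain}
\frac{\der}{\der t}w(c(t),v(t))=\ip{A}{\dot c}+\ip{B}{D_tv}
\end{equation}
for vector fields~$v(t)$ along curves~$c(t)$.
The derivative of~$w$ along the geodesic flow is $Xw=\ip{A}{v}$.
For a tensor field~$h$ we have $Xh(x,v)=(\nabla_vh)(v,\dots,v)$, that is, $Xh=\sd h$.

Fields $Z(x,v)\in T_xM$ are differentiated in the same way, with~$D_t$ on the left side of~\eqref{eq:chain}.
Given an orthonormal basis $e_1,\dots,e_n$ of~$T_xM$, we write~$\nabla_i$ and~$\partial_i$ for the horizontal and vertical derivatives in the direction~$e_i$, and we sum over repeated indices.
Then $\nabla_iv_j=0$, and for $w\in C^2$ we have the standard commutation rules~\cite[Chapter~3]{Sh}
\begin{equation}
\label{eq:comm}
\nabla_iB_j=\partial_jA_i,
\qquad
\nabla_iA_j-\nabla_jA_i=-\ip{R(e_i,e_j)v}{B}.
\end{equation}
(Both commutators are first order operators in~$w$, so it suffices to check~\eqref{eq:comm} for functions on~$M$ and for one-forms, where it reduces to the symmetry of the Hessian and the Ricci identity.)
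The sign of the curvature tensor is such that $\ip{R(B,v)v}{B}\leq0$ in non-positive curvature.

We use two facts about integration over~$S_xM$.
First, it commutes with horizontal differentiation, because parallel transport is an isometry between fibers.
Second, if~$Z$ is a $C^1$ vector field on $T_xM\setminus0$ which is positively homogeneous of degree~$d$, then
\begin{equation}
\label{eq:sphere}
\int_{S_xM}\partial_iZ_i\,\der v=(n+d-1)\int_{S_xM}\ip{Z}{v}\der v.
\end{equation}
Indeed, the flux of~$Z$ through the sphere of radius~$r$ is $r^{n+d-1}\int_{S_xM}\ip{Z}{v}\der v$, and by the divergence theorem its derivative at $r=1$ is the left side.

\subsection{Proof of theorem~\ref{thm:main}}

If~(b) holds, then $f(\gamma,\dot\gamma)$ is the time derivative of $h(\gamma,\dot\gamma)$ along a broken ray~$\gamma$.
The latter function does not jump at reflections and vanishes at~$\outerbdy$, so~(a) follows.

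From now on we assume~(a).
For $(x,v)\in SM$ let $u(x,v)$ be the integral of~$f$ over the broken ray starting at $(x,v)$.
If $x\in\innerbdy$ and~$v$ points out of~$M$, the ray begins with a reflection.
If $x\in\outerbdy$ and~$v$ does not point into~$M$, the ray has length zero.
The function~$u$ is bounded, and its definition together with~(a) gives
\begin{equation}
\label{eq:transport}
Xu=-f\ \text{ over }\sisus M,
\qquad
u=0\ \text{ over }\outerbdy,
\qquad
u\circ\rho=u\ \text{ over }\innerbdy.
\end{equation}
Let $G=S(\partial M)$ be the set of unit vectors tangent to the boundary.

\begin{lemma}
\label{lma:reg}
On $SM\setminus G$ the function~$u$ is of class~$C^2$ and has bounded differential.
\end{lemma}

Let~$P_x$ be the space of homogeneous polynomials of degree $m-1$ on~$T_xM$, with $P_x=0$ if $m=0$.
We define $h(x,\cdot)\in P_x$ to be the orthogonal projection of $-u(x,\cdot)$ to~$P_x$ in $L^2(S_xM)$, and we put
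\[
w=u+h.
\]
Clearly $h=0$ on~$\outerbdy$.
The reflection acts isometrically on $L^2(S_xM)$ and preserves~$P_x$, so it commutes with the projection, and $h\circ\rho=h$ on~$\innerbdy$.

In a local orthonormal frame the coefficients of~$h$ are integrals of $u(x,\cdot)$ against fixed polynomials over~$S^{n-1}$.
Since~$G$ has measure zero in each fiber, lemma~\ref{lma:reg} and dominated convergence show that $h\in C^2(\sisus M)\cap C^1(M)$.
Thus~$w$ is~$C^2$ over $\sisus M$, and it is~$C^1$ with bounded differential on $SM\setminus G$.
By~\eqref{eq:transport},
\[
Xw=\sd h-f
\]
is a tensor field of order~$m$.
Our task is to show that it vanishes.

Extend~$w$ to $TM\setminus0$ so that it is positively homogeneous of degree $m-1$, and let~$A$ and~$B$ be its horizontal and vertical gradients.
Define a vector field on~$M$ by
\begin{equation}
\label{eq:W}
W(x)=\int_{S_xM}\bigl(\ip{A}{B}v-\ip{A}{v}B\bigr)\,\der v.
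\end{equation}
It is~$C^1$ in $\sisus M$.
The integrand is bounded and is continuous outside~$G$, so~$W$ is continuous on all of~$M$, again by dominated convergence.

\begin{lemma}
\label{lma:div}
At every point $x\in\sisus M$ we have
\[
\dive W=\int_{S_xM}\bigl(\ip{R(B,v)v}{B}-\abs{A}^2-(n+2m-2)(Xw)^2\bigr)\,\der v.
\]
\end{lemma}

\begin{lemma}
\label{lma:flux}
At every point $x\in\partial M$ we have
\[
\ip{W}{\nu}=-\int_{S_xM}\Pi(T,T)\,\der v,
\qquad\text{where}\quad
T=\ip{v}{\nu}B-\ip{B}{\nu}v\in T_x(\partial M).
\]
\end{lemma}

\begin{proof}[End of the proof of theorem~\ref{thm:main}]
Over~$\outerbdy$ we have $w=0$, hence $B=0$ and $T=0$.
On~$\innerbdy$ the form~$\Pi$ is negative.
So lemma~\ref{lma:flux} gives $\ip{W}{\nu}\geq0$ on all of~$\partial M$.
Since the curvature is non-positive and $n+2m-2\geq0$, lemma~\ref{lma:div} gives $\int_{S_xM}\abs{A}^2\der v\leq-\dive W$.

Let~$M_\eps$ be the set of points at distance at least~$\eps$ from~$\partial M$, and let~$\nu_\eps$ be its outer unit normal.
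By the divergence theorem and the continuity of~$W$,
\[
\int_{M_\eps}\int_{S_xM}\abs{A}^2
\leq
-\int_{\partial M_\eps}\ip{W}{\nu_\eps}
\xrightarrow[\eps\to0]{}
-\int_{\partial M}\ip{W}{\nu}
\leq0.
\]
Therefore $A=0$, and $\sd h-f=Xw=\ip{A}{v}=0$.
This proves~(b).

Finally, integrating $f=\sd h$ along broken rays shows that any~$h$ as in~(b) equals~$-u$ on~$SM$.
Locally the coefficients of~$h$ are linear combinations of its values at finitely many directions outside~$G$, so $h\in C^2(M)$ by lemma~\ref{lma:reg}.
\end{proof}

\section{Regularity of the integral function}
\label{sec:reg}

Embed~$M$ in a closed Riemannian manifold~$N$ of the same dimension, and extend~$f$ to a~$C^2$ tensor field on~$N$.
Let~$\phi_t$ be the geodesic flow on~$SN$, and let~$\pi$ be the projection to~$N$.
Near~$\partial M$ let~$b$ be the signed distance to~$\partial M$, positive inside~$M$.
On~$\partial M$ we have $\nabla b=-\nu$, and $\Hess b(v,v)=-\Pi(v,v)$ for $v\in G$.
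In particular a geodesic tangent to~$\outerbdy$ lies outside~$M$ just before and just after the contact.

\subsection{There is at most one reflection}

By a \emph{chord} we mean a geodesic segment in~$M$ of positive length with both ends on~$\innerbdy$.

\begin{lemma}
\label{lma:chord}
An admissible manifold has no chords.
Consequently every broken ray reflects at most once.
\end{lemma}

\begin{proof}
Suppose that chords exist.
On a short chord, $b$ attains its maximum at an interior time, where $\der b(\dot\gamma)=0$ and $\Hess b(\dot\gamma,\dot\gamma)\leq0$.
A sequence of chords with lengths tending to zero would thus produce a unit vector~$v$ tangent to~$\innerbdy$ with $\Pi(v,v)\geq0$, which is impossible.
By compactness there is therefore a shortest chord $\gamma\colon[0,\ell]\to M$.
It meets~$\innerbdy$ only at its ends by minimality, and it cannot touch~$\outerbdy$.

We claim that~$\gamma$ is normal to~$\innerbdy$ at $y=\gamma(\ell)$.
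The curvature along~$\gamma$ is non-positive, so~$\gamma$ has no conjugate points.
Hence~$\gamma(0)$ is joined to each point~$y'$ near~$y$ by a geodesic of~$N$ close to~$\gamma$, depending smoothly on~$y'$.
By the first variation formula, the length of this geodesic has gradient~$\dot\gamma(\ell)$ at $y'=y$.
If the claim fails, there are points $y'\in\innerbdy$ arbitrarily near~$y$ for which the length is less than~$\ell$.
For such~$y'$ close enough to~$y$, the geodesic avoids~$\outerbdy$ and has its midpoint in $\sisus M$.
Its maximal subsegment in~$M$ through the midpoint is then a chord shorter than~$\gamma$, a contradiction.

By symmetry~$\gamma$ is normal to~$\innerbdy$ at both ends.
The broken ray along~$\gamma$ therefore bounces back and forth forever, contrary to definition~\ref{def:adm}.
\end{proof}

\subsection{The derivative bound}

\begin{proof}[Proof of lemma~\ref{lma:reg}]
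Below, $C$ denotes constants depending only on the geometry and on~$f$.
We first draw two consequences from~(a).
The reverse of the ray starting at $(x,-v)$, followed by the ray starting at $(x,v)$, is a broken ray with endpoints on~$\outerbdy$.
Since $f(x,-v)=(-1)^mf(x,v)$, this gives
\begin{equation}
\label{eq:parity}
u(x,-v)=(-1)^{m-1}u(x,v).
\end{equation}
Next, tilt a unit vector tangent to~$\outerbdy$ slightly inwards.
By strict convexity the resulting geodesic returns to~$\outerbdy$ after a positive time which tends to zero with the tilt, and~$f$ has mean zero over it.
Hence~$f$ vanishes on unit vectors tangent to~$\outerbdy$, and so
\begin{equation}
\label{eq:f-small}
\abs{f(x,v)}\leq C\abs{\ip{v}{\nu}}
\quad\text{for all }x\in\outerbdy\text{ and }v\in S_xM.
\end{equation}

Now let $z=(x,v)\in SM\setminus G$.
By~\eqref{eq:parity} we are free to replace~$v$ with~$-v$.
If $x\in\sisus M$, lemma~\ref{lma:chord} lets us choose the sign so that the ray starting at~$z$ does not meet~$\innerbdy$.
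If $x\in\innerbdy$, we let~$v$ point into~$M$; by the same lemma the ray does not return to~$\innerbdy$.
If $x\in\outerbdy$, we let~$v$ point out of~$M$.
In every case the ray is an unbroken geodesic~$\gamma$ which leaves~$M$ through~$\outerbdy$ at a time $\tau(z)\in[0,L]$, and it meets~$\partial M$ only transversally.
In particular $\mu=\ip{\dot\gamma(\tau(z))}{\nu}$ is positive.

By transversality the same description holds for all $z'\in SM$ near~$z$, so that
\[
u(z')=\int_0^{\tau(z')}f(\phi_tz')\,\der t,
\qquad
b(\pi\phi_{\tau(z')}z')=0.
\]
The differentials of the maps~$\phi_t$ are uniformly bounded for $0\leq t\leq L$, and the time derivative of $b(\pi\phi_tz)$ at $t=\tau(z)$ is~$-\mu$.
By the implicit function theorem, $\tau$ is smooth near~$z$ and $\abs{\der\tau}\leq C/\mu$ at~$z$.
Thus~$u$ is~$C^2$ near~$z$, and at~$z$ we have
\[
\der u=f(\phi_{\tau}z)\,\der\tau+\int_0^{\tau}\der(f\circ\phi_t)\,\der t.
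\]
The integral is uniformly bounded.
So is the first term, because $\abs{f(\phi_\tau z)}\leq C\mu$ by~\eqref{eq:f-small}.
\end{proof}

\section{The Pestov identity and its boundary term}
\label{sec:pestov}

\subsection{The divergence}

\begin{proof}[Proof of lemma~\ref{lma:div}]
Write $F=Xw=v_iA_i$, so that $\partial_jF=A_j+v_i\partial_jA_i$.
Using~\eqref{eq:comm}, we find that the horizontal divergence of the integrand of~\eqref{eq:W} is
\begin{equation}
\label{eq:pestov}
\begin{split}
\nabla_i(v_iA_jB_j-v_jA_jB_i)
&=
v_iB_j(\nabla_iA_j-\nabla_jA_i)+A_jv_i\partial_jA_i-F\partial_iA_i
\\&=
\ip{R(B,v)v}{B}-\abs{A}^2+2A_j\partial_jF-\partial_i(FA_i).
\end{split}
\end{equation}
We integrate this over~$S_xM$.
The left side gives $\dive W$.
The field~$FA$ is homogeneous of degree $2m-1$ and $\ip{FA}{v}=F^2$, so~\eqref{eq:sphere} gives
\[
\int_{S_xM}\partial_i(FA_i)\,\der v=(n+2m-2)\int_{S_xM}F^2\,\der v.
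\]

It remains to see that $A_j\partial_jF$ integrates to zero.
Take $p\in P_x$ and extend it by parallel transport along a curve through~$x$ with velocity~$e_j$.
By the choice of~$h$, the fiber integral of~$wp$ vanishes at every point of the curve.
Differentiating along the curve gives
\[
\int_{S_xM}A_j\,p\,\der v=0.
\]
Since~$F$ is a homogeneous polynomial of degree~$m$ in~$v$, we may take $p=\partial_jF$.
Summing over~$j$ finishes the proof.
\end{proof}

\subsection{The flux}

\begin{proof}[Proof of lemma~\ref{lma:flux}]
The definition~\eqref{eq:W} gives $\ip{W}{\nu}=\int_{S_xM}\ip{A}{T}\der v$.
We have $w\circ\rho=w$ over all of~$\partial M$, since $w=0$ over~$\outerbdy$.
We differentiate this relation at vectors outside~$G$, where~$w$ is~$C^1$.

Differentiating in~$v$ gives $B(\rho v)=\rho B(v)$.
As~$T$ is tangent to~$\partial M$, it follows that
\[
T(\rho v)=-\rho T(v)=-T(v).
\]

Next take $\xi\in T_x(\partial M)$ and a curve~$c$ in~$\partial M$ with $\dot c(0)=\xi$.
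Extend $v\in S_xM\setminus G$ along~$c$ so that its normal component is constant and its tangential part is parallel for the induced metric of~$\partial M$.
By the Gauss formula,
\[
D_tv(0)=\ip{v}{\nu}\nabla_\xi\nu-\ip{v}{\nabla_\xi\nu}\nu,
\]
and hence the chain rule~\eqref{eq:chain} gives
\begin{equation}
\label{eq:even}
\frac{\der}{\der t}\Big|_{t=0}w(c(t),v(t))=\ip{A(v)}{\xi}+\Pi(T(v),\xi).
\end{equation}
The extension of~$\rho v$ is $\rho v(t)$, so~\eqref{eq:even} does not change when~$v$ is replaced with~$\rho v$ and~$\xi$ is kept fixed.
It is also linear in~$\xi$.
Substituting $\xi=T(v)$, which changes sign under~$\rho$, we see that $\ip{A}{T}+\Pi(T,T)$ is odd under~$\rho$.
Its integral over~$S_xM$ is therefore zero, which is the claim.
\end{proof}

\end{document}
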